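# Chiral flocking with random non-reciprocal interactions survives the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-reciprocal alignment can make a flock of achiral particles move in circles. In a Vicsek-like model with random non-reciprocal couplings, such chiral states were found numerically but were regarded as a finite-size effect. Here we prove that they persist as the particle number $N$ tends to infinity. The result holds for infinite-range interactions, for any correlation $0<\lambda<1$ between opposite couplings, and for any sufficiently large fixed alignment bias $J_0$. A typical realization has exponentially many rigidly rotating flocks, each with a stability gap independent of $N$. For large $J_0$ their angular velocities range between $\pm\sqrt{\pi/2}\,(1-\lambda)I_1(\lambda)e^{-J_0^2/2}$. The rotation is driven by a finite fraction of particles that the reaction of the flock holds at an angle to the common direction.

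## I. Introduction

Self-propelled particles that align with each other form flocks [1]. If two species align non-reciprocally, the flock can rotate although no particle has a preferred handedness [2]. Whether such chiral motion survives in large systems is a delicate question. In spatially extended two-species models it gives way to chaos [3,4].

Choi, Noh and Rieger [5] studied the opposite extreme, in which every pair of particles has its own random non-reciprocal couplings. For infinite-range interactions they found a flocking phase that contains rotating and oscillating states at finite $N$. They traced the first rotating state to an exceptional point at which a single outlier leaves the flock. From simulations and dynamical mean-field theory (DMFT) for uncorrelated couplings, they concluded that these states disappear as $N\to\infty$.

Other work does not decide whether this conclusion is general. DMFT has been developed for asymmetrically coupled oscillators [6], recently also with a bias [7], but it follows a given ensemble of initial conditions. Rigorous stability criteria for rotating locked states cover non-negative couplings with small phase differences, and ring networks [8]. Exponentially many stable equilibria are known in other non-gradient systems, defined by Gaussian random vector fields [9].

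We show that the conclusion fails for partially reciprocal couplings at large bias. To our knowledge, this is the first proof that the model has stable flocks at fixed bias as $N\to\infty$, and the first demonstration that they can rotate at a rate independent of $N$.

Section II defines the model, and Section III states and explains the result. Section IV gives a consequence for finite interaction range, and Section V discusses what remains open. The complete proof is in the Supplemental Material.

## II. Model

We use the model of Ref. [5] with infinite range and the mean-field scaling of the disorder ($\alpha=1/2$ there):

$$\dot{\mathbf r}_i=v_0(\cos\theta_i,\sin\theta_i),\tag{1}$$

$$\dot\theta_i=\sum_{j=1}^N A_{ij}\sin(\theta_j-\theta_i),\qquad A_{ij}=\frac{J_{ij}}{\sqrt N}+\frac{J_0}{N}.\tag{2}$$

The pairs $(J_{ij},J_{ji})$ are independent centered Gaussian pairs with unit variances and correlation $\lambda$. The order parameter is $m=|N^{-1}\sum_je^{\mathrm i\theta_j}|$.

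A *locked state* is a solution $\theta_i=\Omega t+\phi_i$ with constant $\phi_i$. It is *chiral* if $\Omega\ne0$. States that differ by a global rotation are identified.

## III. Infinite-range limit

**Chiral states for $N\to\infty$.** With $I_1$ the modified Bessel function, define

$$\rho=\frac{e^{-J_0^2/2}}{J_0},\qquad \Omega_*=\sqrt{\frac\pi2}\,(1-\lambda)\,I_1(\lambda)\,e^{-J_0^2/2}.\tag{3}$$

**Theorem.** *Let $0<\lambda<1$. There are constants $J_*,c>0$ with the following property. Fix $J_0\ge J_*$ and $\omega\in[-1,1]$. With probability tending to one as $N\to\infty$, Eq. (2) has at least $\exp(c\rho N/J_0)$ distinct locked states with*

$$\Omega=\Omega_*\left[\omega+O(1/J_0)\right],\qquad 1-m=\sqrt{\frac2\pi}\,\frac{\sinh\lambda}{\lambda}\,\rho\left[1+O(1/J_0)\right].\tag{4}$$

*At each of them the Jacobian has a simple zero eigenvalue, the Goldstone mode, and all other eigenvalues have real part at most $-e^{-J_0^2/6}$. All constants, including those in (4), depend only on $\lambda$.*

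Taking $\omega=\pm1$ gives exponentially stable limit cycles whose frequencies stay bounded away from zero as $N\to\infty$.

**Origin of the rotation.** The following heuristic picture motivates the proof. In an aligned flock, particle $i$ is held by the field $b_i=\sum_jA_{ij}$, which is Gaussian with mean $J_0$ and unit variance. Turning this particle by an angle $\phi$ deflects particle $j$ by about $A_{ji}\sin\phi/b_j$.

These deflections act back through $A_{ij}$ and produce a transverse field $s\sin\phi$, with $s\simeq\lambda/J_0$. This is the Onsager reaction of spin-glass theory [10], which is proportional to the symmetry of the couplings [11]. The torque on the particle is therefore

$$-b_i\sin\phi+s\sin\phi\cos\phi .\tag{5}$$

A particle with $|b_i|<s$ is *canted*: it rests at $\cos\phi=b_i/s$, on either side $\sigma_i=\pm1$ of the flock. This resembles transverse freezing in reciprocal vector spin glasses [12].

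The couplings acting on a canted particle sum to almost zero, but those it exerts on the others sum to about $(1-\lambda)J_0$. It thus pulls the flock sideways without being pulled back, and

$$\Omega\simeq\frac{(1-\lambda)J_0}{N}\sum_{|b_i|<s}\sigma_i\sqrt{1-b_i^2/s^2}.\tag{6}$$

A single canted particle, like the outlier of Ref. [5], gives $\Omega=O(1/N)$. For $\lambda>0$ there are of order $\rho N$ of them, and placing all on one side gives $\Omega_*$.

**Stability.** The canted particles also exert random fields on each other. In longitudinal and transverse fields $(u,v)$, the torque (5) becomes that of a Stoner–Wohlfarth magnet [13], whose stiffness vanishes at $(u,v)=(\pm s,0)$. For a generic choice of signs, one expects some particles to come arbitrarily close to these points as $N\to\infty$. Equation (6) alone therefore does not establish a stable state.

We use the signs to avoid this problem. We first regularize the single-particle response, so that every sign pattern has a well-defined solution. We then reverse a small fraction of the signs, one at a time, until no particle is affected by the regularization. The outcome is an exact solution of Eq. (2) with a gap. This step borrows from sign-balancing methods in discrepancy theory and for the binary perceptron [14].

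## IV. Finite interaction range

Reference [5] observed that a chiral state survives at finite interaction range $R$ if all particles stay within range of each other. The theorem makes this condition uniform in $N$.

In a locked state each particle moves on a circle of radius $v_0/|\Omega|$. If the initial positions have diameter $D_0$ and

$$D_0+4v_0/|\Omega|<R,\tag{7}$$

all pairs interact at all times, and the finite-range dynamics coincides with Eq. (2). A small perturbation of the angles decays exponentially, up to a global rotation. Each trajectory then stays close to such a circle, and no pair leaves the range.

For large $J_0$, $D_0\le R/2$ and $v_0\le R\Omega_*/10$, stable rotating clusters therefore exist with arbitrarily many particles. This concerns one compact cluster and does not conflict with the instabilities of extended systems [3,4].

## V. Discussion

Random non-reciprocal alignment supports chiral flocking in the thermodynamic limit. The reciprocal part of the couplings cants a finite fraction of the particles, and the non-reciprocal part turns the canting into rotation. Accordingly, $\Omega_*$ vanishes both as $\lambda\to0$ and as $\lambda\to1$. The first limit is consistent with the data of Ref. [5] at $\lambda=0$, a case that the theorem does not cover.

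The result has three further limitations. The threshold $J_*$ produced by the proof is far above the values simulated in Ref. [5], and we have not optimized it. We do not estimate basins of attraction, and random initial conditions may well select nearly balanced signs and hence a small $\Omega$. Finally, the model is noiseless, and noise could let canted particles change sides.

The mechanism suggests a test at moderate bias. One can start from an aligned flock, place all particles with $|b_i|<s$ on the same side, and measure how $\Omega$ depends on $N$.

---

# Supplemental material

## S1. Scales and notation

Write $K=J_0$ and set

$$\mu=\rho^{0.3},\quad L=\rho^{-0.31},\quad \eta=\tfrac14\mu^{3/2},\quad \varepsilon=\rho^{0.49},\quad k=\lceil\rho^{0.99}N\rceil .$$

Constants $c,C$ and those in $O(\cdot)$ depend only on $\lambda$, while $C_K$ may also depend on $K$. We take $K$ large, so that positive powers of $\rho$ beat powers of $K$. The symbol $o(\cdot)$ and "with high probability" (w.h.p.) refer to $N\to\infty$ at fixed $K$. A bar denotes the average over particles.

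**Gaussian tools.** Let $W_{ij}=J_{ij}/\sqrt N$. The diagonal does not affect Eq. (2), so we may take

$$W=\sqrt\lambda\,W_s+\sqrt{1-\lambda}\,W_g.$$

Here $W_s$ is a Gaussian orthogonal matrix and $W_g$ has independent Gaussian entries, both with off-diagonal variance $1/N$. Thus $\mathbb E\,W_{ij}W_{lm}=(\delta_{il}\delta_{jm}+\lambda\delta_{im}\delta_{jl})/N$.

We use two standard facts [15]. First, the operator norms of $W_s$ and $W_g$ concentrate at 2, so $\|W\|<3$ with probability at least $1-e^{-cN}$. Second, a function $F$ that is $\ell$-Lipschitz in the Frobenius norm satisfies

$$\mathbb P\big(|F(W)-\mathbb EF|>t\big)\le2e^{-Nt^2/(4\ell^2)},\tag{S1}$$

and the same holds with the median in place of the mean.

**Sparse and flat vectors.** Vectors have one entry per particle, either a number or a pair. A vector is *sparse* if it has at most $3k$ nonzero entries. Let $\|a\|$ be the Euclidean norm, $\|a\|_{(k)}$ that of the $k$ largest entries, and

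$$\|a\|_*=\|a\|_{(k)}+\varepsilon\|a\| .$$

Call $a$ *$t$-flat* if $N^{-1}\sum_i\exp(N|a_i|^2/t^2)\le2$. These vectors form a norm ball, and $\mathsf F(t)$ denotes any $Ct$-flat vector. The $l$th largest entry of a 1-flat vector is at most $\sqrt{\ln(2N/l)/N}$. Hence, for any set $I$,

$$\sum_{i\in I}|\sqrt N a_i|^p\le C_p|I|\ln^{p/2}(eN/|I|).\tag{S2}$$

In particular, if $a=\mathsf F(1)$ and $|I|\le3k$, then $\|a_I\|\le\varepsilon$ and $\|a_I\|_4^2\le\varepsilon/\sqrt N$.

**Row sums.** Put $h=W\mathbf 1$ and $b_i=K+h_i$. Let $B=\{i:b_i\ge10\}$ be the set of stiff particles and $S$ its complement. For $\operatorname{Re}z\ge0$, define a diagonal matrix $\chi_z$ and a number $s_z$ by

$$(\chi_z)_{ii}=\frac{1_{i\in B}}{b_i+z-s_z},\qquad s_z=\frac\lambda N\operatorname{tr}\chi_z.\tag{S3}$$

At $z=0$ this is a contraction on $[0,1]$, whose fixed point we call $s$. For other $z$ it is a contraction of the complex disc of radius $s$. Thus $|s_z|\le s$ and $\|\chi_z\|\le1/9$, and both are Lipschitz in $z$.

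Define

$$\mathcal C=\{i:|b_i|\le s/2\},\qquad n=|\mathcal C|,\qquad \mathcal E=\{i:\,\big||b_i|-s\big|\le2\mu\}.$$

The vector $h$ is a standard Gaussian vector plus a common shift of order $N^{-1/2}$. The limiting density of the $b_i$ is therefore

$$(2\pi)^{-1/2}K\rho\,e^{Kb-b^2/2}.\tag{S4}$$

By the law of large numbers, w.h.p.

$$\begin{gathered}h=\mathsf F(\sqrt N),\qquad Ks=\lambda+O(K^{-2}),\qquad N^{-1}\textstyle\sum_Bb_i^{-8}\le CK^{-8},\qquad |S|\le k,\\ c\rho N\le n\le\#\{i:b_i\le s+2\mu\}\le C\rho N,\qquad|\mathcal E|\le CK\mu\rho N.\end{gathered}\tag{S5}$$

We condition on such an $h$. A *fixed* vector may depend on $h$.

Gaussian regression gives $\mathbb E[W|h]=\Lambda(h)$, where

$$\Lambda(h)=\frac{\hat h\mathbf 1^T+\lambda\mathbf 1\hat h^T}{N},\qquad \hat h=h-\frac{\lambda\bar h}{1+\lambda}\mathbf 1.$$

Consequently

$$W=W'+\Lambda(h-W'\mathbf 1)=W'+U\Gamma U^T,\qquad U=N^{-1/2}[\mathbf 1,h,W'\mathbf 1],\tag{S6}$$

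where $W'$ has the law of $W$, is independent of $h$, and w.h.p. $\|\Gamma\|\le C$. It also follows that

$$w:=(W^T-W)\mathbf 1=-(1-\lambda)h+(W'^T-\lambda W')\mathbf 1+o(\sqrt N).\tag{S7}$$

Remainders of vectors are always measured in the Euclidean norm.

## S2. Response of the stiff particles

Define

$$\mathcal R_z=[1-\chi_z(W-s_z)]^{-1},\qquad T_z=(W-s_z)\mathcal R_z,\qquad \tilde{\mathcal R}_z=[1-(W-s_z)\chi_z]^{-1}.$$

These matrices have norm at most $C$, with $\|\mathcal R_z\|\le2$ and $\mathcal R_z=1+\chi_zT_z$. A prime on them means that $W$ is replaced by $W'$.

**Lemma 1.** *The following hold w.h.p.*

*(a) For all sparse unit vectors $a$ and all $z$ with $\operatorname{Re}z\ge0$ and $|z|\le5$, the vectors $Wa$ and $T_za$ are $\mathsf F(1)+O(\varepsilon)$. The same is true for the transposed and the primed matrices.*

*(b) $T_0-T_0'=U_1\Gamma_1U_2^T$, where $\|\Gamma_1\|\le C$ and $U_1,U_2$ have three columns, each $\mathsf F(1)+o(1)$.*

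*(c) The vectors $w$, $\mathcal R_0^T\mathbf 1$ and $\mathcal R_0^Tw$ are $\mathsf F(\sqrt N)+o(\sqrt N)$.*

*Proof.* Replace $W'$ by its Frobenius projection onto the convex set $\{\|\cdot\|\le3\}$. This map is 1-Lipschitz and changes $W'$ only with exponentially small probability.

Let $\Phi(W')$ be a product of a bounded number of the primed matrices, their transposes and $\chi_z$. It is bounded and $C$-Lipschitz. For a diagonal sign matrix $\Sigma$, the map $W'\mapsto\Sigma W'\Sigma$ preserves the law of $W'$ and sends $\Phi$ to $\Sigma\Phi\Sigma$. Hence $\mathbb E\Phi$ is diagonal.

Fix a unit vector $a$. By (S1), each entry of $(\Phi-\mathbb E\Phi)a$ is sub-Gaussian on the scale $C/\sqrt N$. By Markov's inequality this vector is $C$-flat with probability above $1/2$. Applying (S1) to its distance from the $C$-flat vectors gives

$$\Phi a=(\mathbb E\Phi)a+\mathsf F(1)+O(t)\quad\text{with probability at least }1-2e^{-cNt^2}.\tag{S8}$$

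Next, Gaussian integration by parts and (S3) give

$$\mathbb E\,T'_{ii}=\mathbb E\Big[\Big(\frac\lambda N\operatorname{tr}\mathcal R'\chi-s_z\Big)\mathcal R'_{ii}\Big]+o(1)=\mathbb E\Big[\frac\lambda N\operatorname{tr}(\chi T'\chi)\,\mathcal R'_{ii}\Big]+o(1),$$

where the index $z$ is suppressed on matrices. The normalized trace concentrates, so $\max_i|\mathbb ET'_{ii}|\le\frac2{81}\max_i|\mathbb ET'_{ii}|+o(1)$. Therefore

$$\|\mathbb ET_z'\|=o(1).\tag{S9}$$

We now use the net argument familiar from restricted isometries [16]. The sparse unit vectors have an $\varepsilon$-net of size $e^{CK^2k}$, and $K^2k\ll\varepsilon^2N$. Taking $t=\varepsilon$ in (S8), together with a finite $\varepsilon$-net of values of $z$, proves (a) for the primed matrices.

The resolvent identity and (S6) give

$$T_z-T'_z=(\tilde{\mathcal R}_z'U)\,(\Gamma+\Gamma U^T\mathcal R_z\chi_zU\Gamma)\,(\mathcal R_z'^TU)^T.$$

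Each column of the outer factors has the form $\Phi a$ with $a=\mathbf 1/\sqrt N$ or $h/\sqrt N$. By (S8) it is $\mathsf F(1)+o(1)$, and so are the columns of $U$. This proves (b) and the rest of (a). Part (c) follows from $\mathcal R_0^T=1+T_0^T\chi_0$, part (b), (S7) and (S8). ∎

## S3. A regularized locking equation

**One particle.** Let $(x,y)=(\cos\phi,\sin\phi)$. The torque balance in fields $(u,v)$ is

$$vx-uy+sxy=0.\tag{S10}$$

Equivalently, $u=Hx$ and $v=(H-s)y$ for some real $H$. The *stiffness*, minus the $\phi$-derivative of the torque, is

$$\kappa=H-sx^2=H-s+sy^2 .$$

We select a solution in three regions.

- For $v>\eta$, take the unique root $H>s$ of $u^2/H^2+v^2/(H-s)^2=1$. Then $\kappa=v/y+sy^2\ge s^{1/3}\eta^{2/3}$.
- For $|u|>s+\mu$ and $v>-4\eta$, take the same root. Then $\kappa\ge|u|-s>\mu$.
- For $|u|<s-\mu$ and $v>-4\eta$, take $y=\sqrt{1-u^2/H^2}$ with $H\ge s-\mu/4$. On this half-line $sy^2\ge3\mu/4$, so $\kappa\ge\mu/2$. The function $(H-s)y$ has derivative $\kappa/(Hy)>0$ and starts below $-4\eta$, so it takes the value $v$ exactly once.

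These choices agree where the regions overlap, because for $v>0$ only one solution has $y>0$. They form a smooth branch with $\kappa\ge cK^{-1/3}\mu$. By implicit differentiation, its first and second derivatives are bounded by $C/\kappa$ and $C(\kappa^{-2}+\kappa^{-3})$.

Choose a smooth function $\gamma(u)\in[-3\eta,2\eta]$ that equals $2\eta$ for $||u|-s|\le\mu$ and $-3\eta$ for $||u|-s|\ge2\mu$. We can require $|\gamma'|\le1$ and $|\gamma''|\le C\mu^{-1/2}$. Choose also a smooth function $\beta>-\eta/2$ with $\beta(d)=d$ for $d\ge0$, $|\beta'|\le1$ and $|\beta''|\le C/\eta$.

Let $F_+(u,v)$ be the branch $(x,y)$ evaluated at $\big(u,\gamma(u)+\beta(v-\gamma(u))\big)$. It is defined on the whole plane. Let $F_-$ be its mirror image under $(v,y)\to(-v,-y)$. Then $F_\sigma(u,v)$ solves (S10) whenever the *margin*

$$d=\sigma v-\gamma(u)$$

is non-negative.

For a sign pattern $\sigma$, write $(u_i,v_i)=(b_i,0)+\xi_i$ and

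$$Z_i=(x_i-1,y_i)=f_i(\xi_i):=F_{\sigma_i}(u_i,v_i)-(1,0).$$

We have $|\nabla f_i|\le L/4$ and $|\nabla^2f_i|\le L^3$ everywhere. For $i\in B$,

$$f_i(0)=0,\qquad \nabla f_i(0)=\operatorname{diag}\Big(0,\frac1{b_i-s}\Big),\qquad|\nabla^2f_i|\le \frac C{b_i^2}\ \text{ for }|\xi_i|\le\eta.\tag{S11}$$

**All particles.** Let $(x,y)^\perp=(y,-x)$. Let $V=\operatorname{diag}(A,W-s)$ act on the two components, and put $\Omega=K\bar y$ and $Q(Z)=\Omega Z^\perp$. The map $Q$ is quadratic. The regularized equation is

$$\xi=VZ+Q(Z),\qquad Z=f(\xi).\tag{S12}$$

It states that $u=Ax+\Omega y$ and $v=Ay-sy-\Omega x$. If all $d_i\ge0$, then (S10) gives $x_i(Ay)_i-y_i(Ax)_i=\Omega$ for every $i$. *A solution of (S12) with non-negative margins is therefore an exact locked state.*

Put $\chi=\operatorname{diag}(0,\chi_0)$, $T=\operatorname{diag}(A,T_0)$, $\mathcal R=\operatorname{diag}(1,\mathcal R_0)$ and $\tilde{\mathcal R}=\operatorname{diag}(1,\tilde{\mathcal R}_0)$. With $G(\xi)=f(\xi)-\chi\xi$, Eq. (S12) is equivalent to

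$$\xi=TG(\xi)+\tilde{\mathcal R}\,Q(f(\xi)).\tag{S13}$$

Lemma 1(a) also holds for $A$, because $K\sqrt{3k/N}\le\varepsilon$. Hence $\|Ta\|_*\le C\varepsilon\|a\|$ for sparse $a$. Using the transposed statement, $\|Ta\|_*\le C\|a\|$ for all $a$.

Call a matrix $D$ with diagonal $2\times2$ blocks *admissible* if $|D_i|\le L$ at up to $3k$ particles and $|D_i|\le\varepsilon/K^2$ at all others. Splitting $DX$ accordingly gives

$$\|DX\|\le CL\|X\|_*,\qquad\|TDX\|_*\le CK^{-2}\|X\|_* .\tag{S14}$$

Consider the ball $\|\xi\|_*\le K\varepsilon\sqrt{\rho N}$. In it, all but the $k$ largest entries obey $|\xi_i|\le\varepsilon/K^3$. By (S11), the secant matrices of $G$ are admissible.

The vector $G(0)$ is sparse with norm at most $C\sqrt{\rho N}$, so $\|Z\|\le CK\sqrt{\rho N}$ in the ball. The last term of (S13) thus has Lipschitz constant at most $CK^2\sqrt\rho/\varepsilon\ll1$ in the norm $\|\cdot\|_*$. The right side of (S13) is therefore a contraction, and it moves the origin by at most $C\varepsilon\sqrt{\rho N}$.

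It follows that every pattern has a unique solution $\xi(\sigma)$ in the ball, and

$$\|\xi\|_*\le C\varepsilon\sqrt{\rho N},\qquad\|Z\|\le C\sqrt{\rho N},\qquad|\Omega|\le CK\sqrt\rho.\tag{S15}$$

Below, $I$ denotes the union of $S$ and the positions of the $k$ largest entries of $\xi(\sigma)$.

**Lemma 2.** *Let $\xi=\xi(\sigma)$. Let $D$ be block diagonal, with $|D_i|\le L$ on $I$ and $|D_i|\le C|\xi_i|/b_i^2$ elsewhere. Suppose that*

$$X=VY+q,\qquad Y=(\chi+D)X+a+a',\qquad q=\vartheta\,\nabla Q(Z)Y+o(1),$$

*where $\vartheta\in\{\frac12,1\}$, $a$ is sparse, $\|a\|\le C$ and $\|a'\|\le C\sqrt\rho/K^2$. Then $\|X\|\le C$, $\|(DX)_I\|\le CL\varepsilon$, and*

$$\|(DX)_{I^c}\|+\|q\|+\|X-Ta\|_{(k)}\le C\sqrt\rho/K^2 .$$

*The hypotheses hold in particular for $(X,Y,a)=(\xi,Z,G(0))/\sqrt{\rho N}$, with $a'=0$, $\vartheta=\frac12$, and $D$ the secant of $G$ between $0$ and $\xi$.*

*Proof.* We have $X=T(DX+a+a')+\tilde{\mathcal R}q$ and $\|q\|\le CK\sqrt\rho\,(1+\|X\|_*/\varepsilon)$. By (S14), $\|X\|_*\le C\varepsilon$ and $\|q\|\le\varepsilon$. This gives the first two bounds.

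Lemma 1(a) now yields $X=X_f+X_e$, with $X_f=\mathsf F(1)$ and $\|X_e\|\le C\varepsilon$. Moving the $k$ largest entries of $X_f$ into $X_e$, we may assume that $|X_{f,i}|\le CK/\sqrt N$. The particular case gives likewise $\xi=\xi_f+\xi_e$, with $\xi_f=\mathsf F(\sqrt{\rho N})$ and $\|\xi_e\|\le C\varepsilon\sqrt{\rho N}$.

On $I^c$, where $|\xi_i|\le\varepsilon$, the entrywise products of moduli obey

$$\|\xi X_e\|\le C\varepsilon^2,\qquad\|\xi_eX_f\|\le CK\varepsilon\sqrt\rho,\qquad\|b^{-2}\xi_fX_f\|\le C\sqrt\rho/K^2.$$

The last bound follows from Hölder's inequality, (S2) and (S5). Together they bound $(DX)_{I^c}$.

Since $Y=\mathcal R(DX+a+a')+\chi\tilde{\mathcal R}q$, Lemma 1(c) gives $|\bar Y_y|\le C\varepsilon/\sqrt N$. In the particular case this reads $|\bar y|\le C\varepsilon\sqrt\rho$. As $\nabla Q(Z)Y=K\bar yY^\perp+K\bar Y_yZ^\perp$, we obtain $\|q\|\le CK\varepsilon\sqrt\rho$.

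Finally, $\|T(DX)_I\|_{(k)}\le CL\varepsilon^2\ll\sqrt\rho/K^2$. The other terms of $X-Ta$ have been bounded above. ∎

## S4. Reversing one canted particle

Let $\Delta^j$ and $\delta Z^j$ be the changes of $\xi(\sigma)$ and $Z$ when $\sigma_j$ is reversed. The two versions of the map (S13) differ at $\xi(\sigma)$ by $O(\varepsilon)$ in the norm $\|\cdot\|_*$. Hence $\|\Delta^j\|_*\le C\varepsilon$. Write

$$\delta Z^j=\nabla f(\xi)\Delta^j+e_j\zeta^j+\nu^j.\tag{S16}$$

Here $\nu^j$ collects the Taylor remainders at $i\ne j$. The term $e_j\zeta^j$ is supported at $j$, with $|\zeta^j|\le3$.

**Lemma 3.** *W.h.p., for every $\sigma$, the following hold for all but $n/50$ of the indices $j\in\mathcal C$. With its $j$th entry removed, $\Delta^j=\mathsf F(1)+O(N^{-1/3})$. Moreover, $|\overline{\delta Z^j_y}|\le N^{-2/3}$.*

*Proof. Linear response.* Let $T'=\operatorname{diag}(W',T_0')$. Let $\mathcal G$ be the event that $\|W'\|\le3$ and that Lemma 1(a) holds for the primed matrices. This event is invariant under $W'\mapsto\Sigma W'\Sigma$.

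Fix an admissible $D$ and put $M=(1-T'D)^{-1}T'$. On $\mathcal G$, (S14) gives $\|Me_j\|_*\le C\varepsilon$. The columns of $(1-DT')^{-1}=1+DM$ thus have norm at most $C$. By transposition, so do the rows of $(1-T'D)^{-1}$. Both matrices have operator norm at most $C_K$.

For two points of $\mathcal G$,

$$M_1-M_2=(1-T_1'D)^{-1}(T_1'-T_2')(1-DT_2')^{-1}.$$

So on $\mathcal G$ each block $M_{ij}$ is $C$-Lipschitz, and $M$ is $C_K$-Lipschitz in the Frobenius norm.

For $i\ne j$, the block $M_{ij}$ is odd under the sign change at $i$. Extend it to a Lipschitz function of all $W'$ and take the odd part. This extension is centered, and by (S1) it is sub-Gaussian on the scale $C/\sqrt N$. By Markov's inequality,

$$\frac1{nN}\sum_{j\in\mathcal C}\sum_{i\ne j}\exp(N|M_{ij}|^2/C^2)\le2\tag{S17}$$

holds on a subset of $\mathcal G$ of probability at least $1/3$. By (S1), $W'$ lies within Frobenius distance $\ln N$ of this subset, except with probability $e^{-cN\ln^2N}$.

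The admissible matrices have an $N^{-1}$-net in operator norm of size $e^{C_KN\ln N}$. A union bound shows that w.h.p., for all admissible $D$, the matrix $M$ is within Frobenius distance $C_K\ln N$ of one satisfying (S17). Consequently all but $n/100+o(n)$ of its columns in $\mathcal C$ are $\mathsf F(1)+O(N^{-0.4})$ off the diagonal.

*Nonlinear response.* With $V'=\operatorname{diag}(W',W'-s)$, solve

$$X=V'Y+\Omega Y^\perp,\qquad Y=\nabla f(\xi)X+e_j\zeta^j.$$

Eliminating the local term gives $Y=(\chi+\tilde D)V'Y+e_j\tilde\zeta$ with $|\tilde\zeta|\le4$. The matrix $\tilde D$ does not depend on $j$, and it is admissible because $|\Omega|\le CK\sqrt\rho$. Thus $V'Y=M(\tilde D)e_j\tilde\zeta$, and $|X_i|\le2|(V'Y)_i|$ for $i\ne j$. For the columns found above, $X$ is therefore $\mathsf F(1)+O(N^{-0.4})$ off $j$.

The vector $Y$ is the image of $e_j\zeta^j$ under a matrix that is independent of $j$ and has norm at most $C_K$. Since $U$ has three columns, $\|U^TY\|\le N^{-0.4}$ for all but $o(n)$ indices $j$.

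For the remaining indices, replace $f_j$ in (S12) by the affine map $\xi_j+X_j\mapsto Z_j+\nabla f_jX_j+\zeta^j$. The modified equation is still a contraction, and $\xi+\Delta^j$ solves it exactly. The residual of $\xi+X$ comes from three terms:

- the low-rank term $(V-V')Y$;
- the term $K\bar Y_y(Z+Y)^\perp$;
- Taylor remainders, of norm at most $L^3\|X_{i\ne j}\|_4^2$.

Each has norm at most $C_KN^{-0.4}$. Hence $\|\Delta^j-X\|+\|\delta Z^j-Y\|\le C_KN^{-0.4}$, which proves both claims. ∎

For these $j$, (S2), (S5) and (S11) give

$$\|\nu^j_I\|\le \frac{CL^3\varepsilon}{\sqrt N},\qquad\|\nu^j_{I^c}\|\le \frac C{K^2\sqrt N},\qquad\|Q(\delta Z^j)\|=o(N^{-1/2}).\tag{S18}$$

The next lemma shows that many reversals push in any prescribed direction of small support.

**Lemma 4.** *Fix a pattern $\sigma^0$. W.h.p., for every $g\in\mathbb R^N$ with at most $\rho^{1.07}N$ nonzero entries, at least $n/3$ indices $j\in\mathcal C$ satisfy*

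$$-\sigma_j^0(T_0^Tg)_j\ge c\|g\|/\sqrt N.$$

*Proof.* Fix a unit vector $g$. We have $(T_0'^Tg)_j=g^T\tilde{\mathcal R}_0'(W'-s)e_j$, and $\tilde{\mathcal R}_0'$ depends only on the columns of $W'$ in $B$. We may assume that this block of columns has norm at most 3, so that $\|\tilde{\mathcal R}_0'^Tg\|\ge1/2$.

Condition on $W_s'$ and on the columns of $W_g'$ in $B$. The numbers $(T_0'^Tg)_j$ with $j\in\mathcal C$ are then independent Gaussians of variance at least $(1-\lambda)/(4N)$. Whatever their means, at least $0.9n$ of them exceed $2c/\sqrt N$ in modulus, except with probability $e^{-c'n}$.

The symmetry $W'\mapsto\Sigma W'\Sigma$ makes their signs outside the support of $g$ independent and uniform, given the moduli. So at least $0.4n$ of them also have the required sign, with an error probability of the same form.

A $\rho$-net of the unit vectors $g$ has logarithmic size at most $CK^2\rho^{1.07}N\ll n$, so a union bound applies. By Lemma 1(b), passing to general $g$ and from $T_0'$ to $T_0$ changes the entries in $\mathcal C$ by a vector of norm $O(\varepsilon^2)$. At most $C\varepsilon^4N\ll n$ entries therefore change by more than $c/\sqrt N$. ∎

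## S5. Removing the regularization

**Lemma 5.** *Fix $\sigma^0$. W.h.p., uniformly in $\sigma^0$, one can make all margins non-negative by reversing at most $C\rho N/K^2$ signs in $\mathcal C$.*

*Proof.* We proceed in stages $\ell=0,1,\dots$, with

$$\delta_\ell=2^{-\ell}C_0\rho/K^2,\qquad t_\ell=\delta_\ell^{0.48},\qquad\tau_\ell=\eta-2\sum_{l<\ell}t_l\ \ge\ \eta/2 .$$

The constant $C_0$ is chosen below. Dropping the index $\ell$, define the smoothed violations and their slopes,

$$r_i=t\ln\big(1+e^{(\tau-d_i)/t}\big),\qquad p_i=-\frac{\partial r_i}{\partial d_i}\le\min(1,r_i/t).$$

If $d_i\ge2\eta$, then $r_i\le te^{-\eta/t}\le\delta^{10}$. We will arrange that each stage begins with $\|r\|\le\delta\sqrt N$.

*Initial state.* Lemmas 1(b) and 2, together with (S6), (S8) and (S9) for the fixed vector $G(0)$, give

$$\xi(\sigma^0)=\xi_f+\xi_e,\qquad\xi_f=\mathsf F(\sqrt{\rho N}),\qquad\|\xi_e\|_{(k)}\le C\rho\sqrt N/K^2.$$

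At $\xi=0$ the margin equals $3\eta$ outside $\mathcal E$ and is at least $-2\eta$ on $\mathcal E$. Hence

$$(2\eta-d_i)_+\le5\eta\,1_{i\in\mathcal E}+(2|\xi_i|-\eta)_+ .\tag{S19}$$

The last term is nonzero at no more than $k$ particles. Therefore

$$\|(2\eta-d)_+\|\le5\eta\sqrt{|\mathcal E|}+C\sqrt{\rho N}\,e^{-c\eta^2/\rho}+2\|\xi_e\|_{(k)}\le C\rho\sqrt N/K^2.$$

Since $r_i\le(2\eta-d_i)_++\delta^{10}$, a large enough $C_0$ gives $\|r\|\le\delta_0\sqrt N$.

*One reversal.* Suppose that

$$\delta\sqrt N>\eta/2,\qquad\|r\|\le\delta\sqrt N,\qquad\|rp\|\ge\delta\sqrt N/8,\tag{S20}$$

where $rp$ is the entrywise product, and that at most $n/100$ signs have been reversed. We claim that one more reversal lowers $\|r\|^2$ by at least $c\delta$.

Let $\mathcal D=\{i:d_i<2\eta\}$. By (S15) and (S19),

$$|\mathcal D|\le|\mathcal E|+C\varepsilon^2\rho N/\eta^2\le\rho^{1.07}N.$$

Put $g_i=r_ip_i\nabla d_i$ on $\mathcal D$ and $g_i=0$ elsewhere. Since $\nabla d_i=(-\gamma'(u_i),\sigma_i)$, the second component of $g$ satisfies $\|g_v\|\ge\delta\sqrt N/9$ and $\|g\|\le2\|g_v\|$.

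Take the indices that Lemma 4 provides for $g_v$. Discard those already reversed, those excluded in Lemma 3, and those with $|\xi_j|>C\varepsilon$. By (S15) the last group has at most $n/100$ members if $C$ is large. At least $n/4$ indices remain, and $\langle\cdot\rangle$ denotes the average over them. For each of them, $d_j\ge2\eta$ before and after the reversal, and

$$\zeta^j=\Big(0,\,-2\sigma_j^0\sqrt{1-b_j^2/s^2}\Big)+O(L\varepsilon).$$

By (S16) and (S18), Lemma 2 applies with $\vartheta=1$, $D=\nabla G(\xi)$ and

$$X=\sqrt n\langle\Delta^j\rangle,\quad Y=\sqrt n\langle\delta Z^j\rangle,\quad a=\sqrt n\langle e_j\zeta^j+\nu_I^j\rangle,\quad a'=\sqrt n\langle\nu^j_{I^c}\rangle .$$

By Lemma 4, the leading part of $\zeta^j$ contributes at least $c\sqrt\rho\,\|g_v\|$ to $g\cdot Ta$. The rest of $a$ is sparse, with norm $O(L\varepsilon+L^3\varepsilon\sqrt\rho)=O(\rho^{0.06})$. Hence

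$$g\cdot X\ge\big(c\sqrt\rho-C\varepsilon\rho^{0.06}-C\sqrt\rho/K^2\big)\|g_v\|,\qquad\text{so}\qquad\langle g\cdot\Delta^j\rangle\ge c\delta .$$

We now expand $\|r\|^2$ to second order. For $i\ne j$ we have $|\Delta_i^j|\le CN^{-1/3}\ll t$, so $r_i$ and $p_i$ vary by bounded factors along the step. Moreover, $\partial^2(r_i^2)/\partial d_i^2\le4p_i^2$. Particle $j$ and the averaged linear terms outside $\mathcal D$ contribute $O(\delta^{10}/\sqrt\rho)$. The average change of $\|r\|^2$ is thus at most

$$-2c\delta+\frac{C\delta^{10}}{\sqrt\rho}+C\Big\langle\sum_{i\ne j}\big(p_i^2+\mu^{-1/2}r_ip_i\big)|\Delta_i^j|^2\Big\rangle .$$

We have $p_i\le1$ and $N^{-1}\sum_ip_i^2\le\delta^2/t^2=\delta^{1.04}$. Lemma 3 and Hölder's inequality with exponent $1.02$ bound the terms containing $p_i^2$ by $C\delta^{1.01}+o(N^{-1/2})$. The Cauchy–Schwarz inequality on $\mathcal D$ bounds the other terms by $C\mu^{-1/2}(\varepsilon\delta+\delta^{10})$. All these errors are much smaller than $\delta$, which proves the claim.

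*Iteration.* Reverse signs until $\|rp\|<\delta\sqrt N/8$. This takes at most $C\delta N$ steps. Summed over all stages, the number of reversals is at most $C\rho N/K^2<n/100$, so the claim stays applicable.

Lowering $\tau$ by $2t$ replaces $r_i$ by at most $r_i/4+2r_ip_i$. Indeed, if $d_i\le\tau$, then $p_i\ge1/2$. Otherwise $r_i$ is multiplied by at most $e^{-2}/\ln2<1/4$. Lowering $t$ decreases $r_i$ further, so the next stage begins with $\|r\|\le\delta\sqrt N/2$.

Stop at the first stage with $\delta\sqrt N\le\eta/2$. Then $d_i\ge\tau-r_i\ge0$ for all $i$. ∎

## S6. Linear stability

Consider a locked state given by Lemma 5. Let $\mathsf x,\mathsf y,\mathsf H$ be the diagonal matrices with entries $x_i,y_i,H_i$. By (S12), $H_i=\sum_jA_{ij}\cos(\phi_j-\phi_i)$. The Jacobian of Eq. (2) is therefore

$$\mathcal J=-\mathsf H+\mathsf xA\mathsf x+\mathsf yA\mathsf y,\qquad \mathcal J\mathbf 1=0.$$

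The matrix $\mathcal J_1=\mathcal J-K\mathbf 1\mathbf 1^T/N$ has the same eigenvalues, except that one zero is moved to $-K$. By (S15),

$$\mathcal J_1=-\mathsf H+\mathsf xW\mathsf x+\mathsf yW\mathsf y+O(\varepsilon)$$

in operator norm. We show that $\|(z-\mathcal J_1)^{-1}\|\le CL$ whenever $\operatorname{Re}z\ge0$. For $|z|>5$ this follows from $H_i>0$ and $\|\mathsf xW\mathsf x+\mathsf yW\mathsf y\|\le3$.

Let $|z|\le5$. Outside $I$, replace $(x_i,y_i,H_i)$ by $(1,0,b_i)$, at a cost $O(\varepsilon)$. Then $\mathsf yW\mathsf y=O(\varepsilon)$ by Lemma 1(a), and

$$z-\mathcal J_1=P-\mathsf x(W-s_z)\mathsf x+O(\varepsilon),\qquad P=z+\mathsf H-s_z\mathsf x^2 .$$

Because $|s_z|\le s$, we have $\operatorname{Re}P_{ii}\ge\kappa_i\ge2/L$ on $I$. Outside $I$, $P^{-1}=\chi_z$. Thus $D=\mathsf x^2P^{-1}-\chi_z$ is supported on $I$ and has norm at most $L$. Resumming gives

$$[P-\mathsf x(W-s_z)\mathsf x]^{-1}=P^{-1}+P^{-1}\mathsf x\big[T_z+T_zD(1-(T_z)_{II}D)^{-1}T_z\big]\mathsf xP^{-1}.$$

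By Lemma 1(a), $\|(T_z)_{II}\|\le C\varepsilon$, and $L\varepsilon\ll1$. The inner inverse therefore has norm at most 2. The block of columns $I$ of $P^{-1}\mathsf xT_z$ has norm at most $C$, and so does the block of rows $I$ of $T_z\mathsf xP^{-1}$.

The right side consequently has norm at most $C(L+L^2\varepsilon)\le CL$. The $O(\varepsilon)$ perturbation at most doubles this bound. It follows that every eigenvalue of $\mathcal J_1$ has real part at most $-c/L\le-e^{-K^2/6}$, which is the stability claim of the theorem.

## S7. Frequency, order parameter and number of states

**Frequency.** Summing the locking equations over $i$ and using (S15) gives

$$N\Omega=x^T(W-W^T)y=w\cdot y+O(\rho N).$$

Here $y$ is the second component of $\mathcal RG(\xi)+\chi\tilde{\mathcal R}Q$. Let $y^0$ be the second component of $G(0)$ for the initial pattern $\sigma^0$. Using Lemmas 1(c) and 2 and (S2), we can discard three contributions to $w\cdot y$:

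- The reversed signs change $G(0)$ by bounded amounts at $O(\rho N/K^2)$ particles, and contribute $O(\rho N/K)$.
- The part of $G(\xi)-G(0)$ on $I$ contributes $O(L\varepsilon^2\sqrt\rho\,N)$.
- Its part outside $I$ and the term $Q$ contribute $O(\rho N/K^2)$.

Hence

$$N\Omega=w\cdot y^0+w^T\chi_0T_0'y^0+w^T\chi_0U_1\Gamma_1U_2^Ty^0+O(\rho N).$$

The vector $y^0$ is fixed, with $O(\rho N)$ nonzero entries of modulus at most 1. By (S2) and (S5), $\|\chi_0w\|\le C\sqrt N/K$ and $\|U_2^Ty^0\|\le CK\rho\sqrt N$. The third term is thus $O(\rho N)$.

In the second term, insert (S7) and use (S1) to replace each bilinear form by its mean. The part containing $h$ is $o(N)$ by (S9). The other part is $\mathbf 1^T(\mathbb E\Phi)y^0+o(N)$ with $\Phi=(W'-\lambda W'^T)\chi_0T_0'$. It is $O(\rho N)$ because $\mathbb E\Phi$ is diagonal and bounded.

The first term equals $-(1-\lambda)h\cdot y^0+o(N)$, and $h_i=-K+O(1/K)$ on the support of $y^0$. The particles in $\mathcal E$ are negligible by (S5). We conclude that

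$$\Omega=\frac{(1-\lambda)K}{N}\sum_{|b_i|<s}\sigma_i^0\sqrt{1-b_i^2/s^2}+O(\rho).\tag{S21}$$

Now draw the $\sigma_i^0$ independently, with mean $(1-1/K)\omega$. The law of large numbers, the density (S4) and the identity

$$\lambda\int_{-1}^1\sqrt{1-t^2}\,e^{\lambda t}\,dt=\pi I_1(\lambda)$$

turn (S21) into the first formula of Eq. (4).

**Order parameter.** By Lemma 2, $\bar x-1$ is the average of the first component of $G(0)$, up to $O(\rho/K^2)$. Outside $\mathcal E$, this component is $0$ for $b_i>s$, $b_i/s-1$ for $|b_i|<s$, and $-2$ for $b_i<-s$. Therefore

$$1-\bar x=\frac\rho{\sqrt{2\pi}}\Big[\lambda\int_{-1}^1(1-t)e^{\lambda t}dt+2e^{-\lambda}+O(1/K)\Big]=\frac\rho{\sqrt{2\pi}}\Big[\frac{2\sinh\lambda}\lambda+O(1/K)\Big].$$

Since $\bar y=\Omega/K=O(\rho)$, this gives the second formula of Eq. (4).

**Number of states.** The construction succeeds w.h.p. jointly in $W$ and $\sigma^0$. Hence, w.h.p. in $W$, it succeeds for a set of patterns of probability at least $1/2$.

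The conditions $K\bar y=\Omega$ and $\bar x>0$ fix the global rotation of a state. By (S15), $\operatorname{sign}y_j=\sigma_j$ for all but $\rho^{1.07}N$ of the indices $j\in\mathcal C$. The patterns $\sigma^0|_{\mathcal C}$ that lead to a given state therefore lie in a Hamming ball of radius $Cn/K^2$. Such a ball has probability at most

$$\exp\big(CnK^{-2}\ln K\big)\Big(1-\frac1{2K}\Big)^n\le e^{-n/(3K)}.$$

There are thus at least $\frac12e^{n/(3K)}\ge e^{c\rho N/K}$ distinct states. This completes the proof of the theorem. ∎
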